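# Conditioning by guiding without transition densities: an exact criterion and the square-Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corstanje, van der Meulen and Schauer gave sufficient conditions under which a guided Markov process, reweighted by an explicit functional, has the law of the conditioned process. Their conditions involve the unknown transition density. We give a necessary and sufficient condition, and a simple sufficient test, that do not involve it. For diffusions we prove that guiding is correct for almost every observation when the diffusivity is square-Dini continuous, and that this modulus is sharp for the classical guided proposal. A self-tuning guide removes the matching condition, also for partially observed hypoelliptic systems. For a prescribed observation we remove the heat kernel bound assumed in earlier work.

## 1. Introduction

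Let $X$ be a Markov process started at $x_0$, with law $P$ and space-time generator $\mathcal A$. Conditioning on an observation at time $T$ is a Doob transform by a function $h$, which is usually unknown. *Guiding* replaces $h$ by an explicit function $g$. One simulates the resulting law $Q$ and corrects with the weight
$$W_t=g(0,x_0)\exp\int_0^t\frac{\mathcal Ag}{g}(s,X_s)\,ds .$$
The method is correct if the conditioned law $P^\star$ satisfies
$$h(0,x_0)\,P^\star=W\,Q,\qquad W=\lim_{t\uparrow T}W_t .\tag{1}$$

### Previous results

Following Delyon and Hu [2], Schauer, van der Meulen and van Zanten [3] proved (1) for fully observed elliptic diffusions. They assume a Gaussian upper bound on the transition density $p$. They also need the *matching condition* that the diffusivity used in $g$ equals the true one at the endpoint. Bierkens, van der Meulen and Schauer [4, Theorem 2.14] treat hypoelliptic and partially observed diffusions, assuming that $p$ is bounded by a multiple of the auxiliary density. Marchand [5] treats partially observed elliptic diffusions with a different proposal.

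The general result is [1, Theorem 3.3]. It has five hypotheses, three of which concern $p$ or $h$. Its diffusion version, [1, Theorem 5.6], assumes a bounded drift mismatch, a Lipschitz-type matching condition, and a Gaussian bound implying $p\le C(t-s)^{-d/2}$. That bound already fails for integrated Brownian motion.

Later work covers four further settings:

- reaction networks [6];
- compact manifolds, using a heat kernel bound [7];
- SPDEs with additive noise and bounded nonlinearity, assuming $h/g\to1$ uniformly [8];
- conditioning on a bearing, for a bounded nonlinearity in the range of the noise [9].

### New results

1. **An exact criterion (Theorem 1).** For any consistent guide we give a necessary and sufficient condition for (1). It involves neither $p$ nor $h$, and convergence of the weight is part of the conclusion.
2. **A residual test (Theorem 2).** Let $g^v$ be a guide for each possible value $v$ of the observation. It suffices that $\int^T\!\int|\mathcal Ag^v(t,X_t)|\,dv\,dt<\infty$ along almost every *unconditioned* path. We also characterise equivalence of $P^\star$ and $Q$. This corrects the equivalence assertion of [1, Theorem 3.3], to which we give a counterexample.
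3. **A second-order theorem for diffusions (Theorem 3, Corollary 4).** The mismatch between guide and process only has to be square integrable in logarithmic time. A self-tuning guide achieves this with no matching condition.
4. **The sharp modulus (Theorem 6).** The classical matched proposal is correct for all diffusivities with modulus $\omega$ if and only if $\int_0\omega(x)^2\,dx/x<\infty$.
5. **Prescribed observations (Theorem 7).** The positive results in items 3 and 4 concern almost every observation. For a prescribed one, we prove (1) under a Dini condition, with no heat kernel bound and with unbounded drift.

The change of measure is that of [10]. Integrating a residual over the terminal point is an idea from the parametrix method; see in particular [11]. The square-Dini threshold has a classical analogue for elliptic measure [12].

Throughout, $\tau=T-t$, a prime denotes transposition, matrix norms are Frobenius norms, and $K$ is a constant that may change from line to line.

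## 2. The exact criterion

Let $\Omega$ be the space of càdlàg paths on $[0,T)$ in a Polish space, with canonical filtration $(\mathcal F_t)$ and $\mathcal F=\bigvee_{t<T}\mathcal F_t$. Consistent laws on the $\mathcal F_t$ extend uniquely to $\mathcal F$. We write $X_T$ for $X_{T-}$ and $\mathbb E$ for expectation under $P$. Let $V$ be a Polish space with a σ-finite measure $\lambda$, and put $\mathcal G_t=\mathcal F_t\otimes\mathcal B(V)$.

A **guide** is a pair of processes $G^v_t\ge0$ and $W^v_t>0$, progressive for $(\mathcal G_t)$, such that each $D^v=G^v/W^v$ is a $P$-martingale on $[0,T)$ with $D^v_0=1$. The main case is
$$G^v_t=g^v(t,X_t),\qquad W^v_t=G^v_0\exp\int_0^tc^v_s\,ds,\qquad c^v_t=\frac{\mathcal Ag^v}{g^v}(t,X_t).$$
Here the martingale property is the standing "good function" assumption of [1]. The factor $\kappa(t)$ of [1] is included by multiplying both $G$ and $W$ by it.

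The guided law $Q^v$ equals $D^v_tP$ on $\mathcal F_t$. Put
$$\mathbb Q(d\omega,dv)=Q^v(d\omega)\lambda(dv),\qquad \nu_t(d\omega,dv)=G^v_t(\omega)P(d\omega)\lambda(dv).$$
Then
$$\nu_t=W_t\,\mathbb Q\quad\text{on }\mathcal G_t.\tag{2}$$

A **target** is a finite measure $\Pi$ on $\Omega\times V$. The guide is **consistent** if
$$\int F(\omega)f(v)\,d\nu_t\longrightarrow\int F(\omega)f(v)\,d\Pi\qquad(t\uparrow T)\tag{C}$$
for all $s<T$, all bounded $\mathcal F_s$-measurable $F$, and all $f\in C_b(V)$. There are two cases of interest.

- **Single target.** $V$ is a point and $\Pi=h(0,x_0)P^\star$. This is the setting of [1]. There (C) is Lemma B.1, which uses only hypotheses (3.1b) and (3.1c).
- **Observation.** $Y$ is a $V$-valued random variable and $\Pi$ is the law of $(X,Y)$. Then (C) holds whenever the $G^v_t\lambda(dv)$ are probability measures converging weakly to $\delta_Y$ almost surely. No density is assumed to exist.

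The guide is **valid** if $W_t$ converges to some $W$, locally in $\mathbb Q$-measure, and $\Pi=W\mathbb Q$.

For a single target, validity is (1). For an observation, it says that $Y$ has the $\lambda$-density $h(v)=\int W^v\,dQ^v$ and that
$$P^v:=P(\,\cdot\mid Y=v)=\frac{W^v}{h(v)}\,Q^v$$
for almost every observed value $v$. In both cases the conditioned and guided laws are equivalent exactly when the limiting weight is almost surely positive.

**Theorem 1.** Assume (C).

(a) One always has $(\liminf_nW_{t_n})\,\mathbb Q\le\Pi$, for every sequence $t_n\uparrow T$.

(b) The following are equivalent:

1. The guide is valid.
2. $W_t$ converges in $L^1(\mathbb Q)$.
3. For every $\varepsilon>0$,
$$\lim_{s\uparrow T}\ \sup_{s<t<T}\ \mathbb E\int_V G^v_t\,\mathbf 1\{\log(W^v_t/W^v_s)>\varepsilon\}\,\lambda(dv)=0.\tag{$\star$}$$

(c) If they hold, the total variation distance between $\nu_t$ and $\Pi$ on $\mathcal G_t$ tends to $0$.

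Condition $(\star)$ refers only to the unconditioned process and the explicit guide.

*Proof.* (a) By (2), (C) and Fatou's lemma, the inequality holds when tested against $F(\omega)f(v)$ with $F,f\ge0$ as in (C). By regularity of finite Borel measures it holds on rectangles $A\times B$ with $A\in\bigcup_s\mathcal F_s$ and $B$ Borel. Finite disjoint unions of these rectangles form a generating algebra, so the monotone class theorem applies.

(b) By (C), the total masses $|\nu_t|=\int W_t\,d\mathbb Q$ converge to $|\Pi|$. Hence 1 implies 2 by Scheffé's lemma. If 2 holds with limit $W$, then $W\mathbb Q$ and $\Pi$ agree on the test functions in (C), which gives 1.

For $s<t$ close to $T$, (2) gives
$$\|W_t-W_s\|_{L^1(\mathbb Q)}=2\int\Big(1-\frac{W_s}{W_t}\Big)^+d\nu_t+|\nu_s|-|\nu_t|.\tag{3}$$
The integrand lies in $[0,1]$ and the masses converge. So the right side tends to $0$ as $s,t\uparrow T$ if and only if $(\star)$ holds.

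(c) The distance is at most $\|W_t-W\|_{L^1(\mathbb Q)}$. ∎

Theorem 1 also recovers the localised identity in [1, Theorem 3.3]. Given the limit $W$ used there, hypotheses (3.1d) and (3.1e) say that $WQ$ and $\Pi$ give the same mass to a certain event $A(T)$. By (a), the two measures then agree on that event.

## 3. The residual test

Suppose $W^v_t=G^v_0\exp\int_0^tc^v_s\,ds$. Fix $t_0<T$ and define
$$R_t=\int_{t_0}^t\int_VG^v_s\,|c^v_s|\,\lambda(dv)\,ds .$$
In the Markov case the integrand is $|\mathcal Ag^v(s,X_s)|$.

**Theorem 2.** Assume (C) and one of the following:

(a) $\mathbb ER_T<\infty$;

(b) $R_T<\infty$ $P$-a.s., and the masses $m_t=\int G^v_t\,\lambda(dv)$, $t\ge t_0$, are uniformly integrable (for example, $m_t\equiv1$).

Then the guide is valid, and $\mathbb Q$-a.e.
$$W=G_0\exp\Big(\int_0^Tc_t\,dt\Big)\,\mathbf 1\Big\{\int_0^T|c_t|\,dt<\infty\Big\}.\tag{4}$$
Thus the guided law restricted to $\{\int_0^T|c_t|\,dt<\infty\}$ is equivalent to the conditioned law, and the rest of it is singular to the conditioned law.

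*Proof.* For $n\le\infty$, (2) and Tonelli's theorem give
$$\int\!\!\int_{t_0}^T\mathbf 1\{R_r\le n\}\,W_r|c_r|\,dr\,d\mathbb Q\le\mathbb E(R_T\wedge n).\tag{5}$$
Since $dW_r=W_rc_r\,dr$,
$$\int(W_t-W_s)^+d\mathbb Q\le\nu_t(R_t>n)+\int\!\!\int_s^T\mathbf 1\{R_r\le n\}\,W_r|c_r|\,dr\,d\mathbb Q .$$
The last term tends to $0$ as $s\uparrow T$ whenever (5) is finite. In case (a), take $n=\infty$. In case (b), the first term is at most $\delta_n:=\sup_t\mathbb E[m_t;R_T>n]$, and $\delta_n\to0$. So $W_t$ is Cauchy in $L^1(\mathbb Q)$ by (3), and the guide is valid.

We claim that $\int_{t_0}^TW_r|c_r|\,dr<\infty$ a.e. on $\{W>0\}$. In case (a) this follows from (5). In case (b), (C) gives $\Pi(R_s>n)\le\delta_n$ for all $s<T$. Hence $\Pi(R_T=\infty)=0$, and the claim again follows from (5).

So, a.e. on $\{W>0\}$, the path $W_t$ has finite variation and converges, necessarily to $W$. It is therefore bounded away from $0$, which gives $\int_0^T|c_t|\,dt<\infty$. Conversely, where this integral is finite, $W_t$ converges to the positive number in (4). ∎

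**Stable noise.** Let $dX=b(t,X)\,dt+dZ$, where $b$ is bounded and measurable and $Z$ is isotropic stable of index $\varkappa\in(1,2)$, with densities $p_t$. Take $g^v(t,x)=p_\tau(v-x)$. Both $g^v$ and $\mathcal Ag^v/g^v=b'\nabla\log g^v$ are bounded away from time $T$, so this is a guide. By scaling, $\int|\mathcal Ag^v|\,dv\le K\tau^{-1/\varkappa}$. The guide is therefore valid for $Y=X_T$.

**Jump processes.** Let $X$ be a non-explosive homogeneous chain on a countable set, conditioned on $X_T\in B$. Let the guide $g$ be bounded and absolutely continuous in $t\in[0,T]$, with $g(T,\cdot)=\mathbf 1_B$. A path visits finitely many states, so $R_T<\infty$ and the guide is valid.

By (4), equivalence holds if and only if the guided chain almost surely makes finitely many jumps and ends in $B$. In the Poisson example of [1, Theorem 4.2], the guided rates below the target are of order $1/\tau$. The restriction $\tilde\lambda\le\min\lambda$ made there is therefore unnecessary.

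### A counterexample

The last assertion of [1, Theorem 3.3] is that its hypotheses, together with $Q(A(T))=1$, imply equivalence. This is false, and the inequality in Theorem 1(a) can be strict.

Take $T=1$ and a chain on $\{0,1,2\}$ started at $0$. It jumps $0\to1$ at rate $1$ and $1\to2$ at rate $\tau^{-2}$. Let $h\equiv1$ and $\kappa\equiv1$, and put
$$g(t,0)=g(t,2)=1,\qquad g(t,1)=1/\tau,\qquad A_k(t)=\{X_s=2\text{ for }1-1/k<s<t\}.$$
Since $\int_0^t\exp\big(\frac1{1-s}-\frac1{1-t}\big)\,ds=O(\tau^2)$, we have $P(X_t=1\mid X_s=x)=O(\tau^2)$ for fixed $s$ and $x$. Hence $G_t\to1$ in $L^1$ from every starting point, which gives (3.1b)–(3.1d) of [1]. Hypothesis (3.1a) is clear. Hypothesis (3.1e) holds because, on $A_k(t)$, $c_s$ vanishes for $1-1/k<s<t$.

The event $A(T)=\bigcup_k\bigcap_tA_k(t)$ says that state $2$ is reached. Both guided rates equal $1/\tau$, so $Q(A(T))=1$. But $P^\star(A(T))=1-e^{-1}$. The proof in [1] interchanges $\bigcup_k$ and $\bigcap_t$.

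## 4. Gaussian guides: square integrability suffices

Let $(Y_t)_{t\le T}$ be a continuous adapted $\mathbb R^m$-valued process with
$$dY=\beta\,dt+dM,\qquad d\langle M\rangle=\alpha\,dt,$$
where $M$ is a continuous local martingale and $Y_0$ is deterministic. We observe $Y_T$, and $\lambda$ is Lebesgue measure.

Let $C_t$ be adapted, positive definite and locally absolutely continuous on $[0,T)$, with $C_0$ deterministic. Write $\varphi_C$ for the $N(0,C)$ density, and put
$$G^v_t=\varphi_{C_t}(v-Y_t),\qquad r_t=C_t^{-1}(v-Y_t),\qquad U_t=\alpha_t+\dot C_t .$$
Itô's formula gives $dG^v/G^v=r'dM+c^v\,dt$, where
$$c^v=r'\beta+\tfrac12r'Ur-\tfrac12\operatorname{tr}(C^{-1}U).\tag{6}$$
Let $W^v_t=G^v_0\exp\int_0^tc^v_s\,ds$. Then $D^v$ is the stochastic exponential of $\int r'dM$. We have a guide when each $D^v$ is a true martingale.

The guides of [1, 3, 4] for $dX=b\,dt+\sigma\,dB$, with $a=\sigma\sigma'$, have this form. In the notation of [1],
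$$Y_t=\mu(t)+L(t)X_t,\qquad\beta=L(t)(b-\tilde b),\qquad U=L(t)(a-\tilde a)L(t)' .$$
The guided drift is $b+aL(t)'r$. The martingale property holds, for instance, if $\sigma$ is bounded, $b$ is locally bounded with $x'b\le K(1+|x|^2)$, and $C^{-1}$ is bounded on each $[0,t]$, $t<T$. This is the usual non-explosion argument: stop when $|X|=n$, apply Girsanov's theorem, and bound second moments uniformly in $n$ by Gronwall's lemma.

To allow for hypoellipticity, fix $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_m)$ with all $\gamma_i\ge\frac12$. The elliptic case is $\Gamma=\frac12I$. Put $S=\tau^\Gamma$ and $u=\log(T/\tau)$, so that $du=dt/\tau$ and $dS=-\Gamma S\,du$. Define
$$z=S^{-1}(v-Y),\quad\hat C=S^{-1}CS^{-1},\quad\hat\alpha=\tau S^{-1}\alpha S^{-1},\quad\hat U=\tau S^{-1}US^{-1},\quad\hat\beta=\tau S^{-1}\beta .$$
Theorem 2 would ask for $\hat U,\hat\beta\in L^1(du)$. The exact criterion reveals a cancellation which makes $L^2(du)$ enough.

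**Theorem 3.** Suppose that $C$ does not depend on $v$ and that, $P$-almost surely,
$$\sup_{t<T}\big(|\hat\alpha|+|\hat C|+|\hat C^{-1}|\big)<\infty,\qquad\int_0^\infty\big(|\hat U|^2+|\hat\beta|^2\big)\,du<\infty.\tag{7}$$
Then $Y_T$ has a Lebesgue density. If the $D^v$ are martingales, the guide is valid.

*Proof.* Condition (C) holds because $C_t\to0$ and $Y_t\to Y_T$. We verify $(\star)$.

*The cancellation.* Fix $s$, and for $t\ge s$ let $\ell_t(v)=\log(W^v_t/W^v_s)$. By (6), this is a quadratic polynomial in $v$ whose coefficients have finite variation in $t$. Put
$$N_t=\nabla^2\ell_t,\qquad p_t=\nabla\ell_t(Y_t),\qquad q_t=\ell_t(Y_t)+\tfrac12\operatorname{tr}(N_tC_t).$$
Then
$$\ell_t(v)=q_t+p_t'(v-Y_t)+\tfrac12\big[(v-Y_t)'N_t(v-Y_t)-\operatorname{tr}(N_tC_t)\big].\tag{8}$$
Itô's formula and (6) give
$$dN=C^{-1}UC^{-1}dt,\qquad dp=C^{-1}\beta\,dt+N\,dY,$$
$$d\big(\ell_t(Y_t)\big)=-\tfrac12\operatorname{tr}(C^{-1}U)\,dt+p'dY+\tfrac12\operatorname{tr}(N\alpha)\,dt .$$
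In $dq$ the two terms containing $\operatorname{tr}(C^{-1}U)$ cancel, leaving $dq=p'dY+\frac12\operatorname{tr}(NU)\,dt$.

Put $\hat N=SNS$, $\hat p=Sp$ and $d\hat M=S^{-1}dM$, so that $d\langle\hat M\rangle=\hat\alpha\,du$. We obtain the following system, started from zero at time $s$:
$$\begin{aligned}
d\hat N&=\big(-\Gamma\hat N-\hat N\Gamma+\hat C^{-1}\hat U\hat C^{-1}\big)\,du,\\
d\hat p&=\big(-\Gamma\hat p+(\hat C^{-1}+\hat N)\hat\beta\big)\,du+\hat N\,d\hat M,\\
dq&=\big(\hat p'\hat\beta+\tfrac12\operatorname{tr}(\hat N\hat U)\big)\,du+\hat p'\,d\hat M .
\end{aligned}$$

*The estimates.* Fix $n\ge1$ and $\eta\in(0,1)$. Let $\varsigma\le T$ be the first time after $s$ at which
$$|\hat\alpha|+|\hat C|+|\hat C^{-1}|>n\qquad\text{or}\qquad\int_{[s,t]}(|\hat U|^2+|\hat\beta|^2)\,du>\eta^2 .$$
Constants now depend on $n$, but not on $s$, $t$ or $\eta$.

Before $\varsigma$ we have $d|\hat N|^2\le(-|\hat N|^2+K|\hat U|^2)\,du$, because $\gamma_i\ge\frac12$. Hence
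$$\sup_{[s,\varsigma)}|\hat N|^2+\int_{[s,\varsigma)}|\hat N|^2du\le K\eta^2 .$$
The $du$-drift of $|\hat p|^2$ is then at most $-\frac12|\hat p|^2+K|\hat\beta|^2+K|\hat N|^2$. Localisation and Fatou's lemma give
$$\mathbb E|\hat p_{t\wedge\varsigma}|^2+\mathbb E\int_{[s,\varsigma)}|\hat p|^2du\le K\eta^2 .$$
By Cauchy–Schwarz and the Itô isometry, $\mathbb E|q_{t\wedge\varsigma}|\le K\eta$.

On $\{\varsigma=T\}$, (8) gives $\int G^v_t|\ell_t(v)|\,dv\le|q_t|+K(|\hat p_t|+|\hat N_t|)$. Therefore
$$\sup_{t>s}\nu_t(|\ell_t|>\varepsilon)\le P(\varsigma<T)+K\eta/\varepsilon .$$
Let $s\uparrow T$, then $\eta\downarrow0$, then $n\to\infty$. By (7) this proves $(\star)$, and Theorem 1 gives validity.

*The density.* The estimate above did not use the martingale property, and $D^v$ is always a supermartingale. Since $G_t\le e\,W_sD_t$ on $\{\ell_t\le1\}$, every open set $O$ satisfies
$$P(Y_T\in O)\le\liminf_{t\uparrow T}\nu_t(v\in O)\le\sup_{t>s}\nu_t(\ell_t>1)+e\,\nu_s(v\in O).$$
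For fixed $s$, a Lebesgue null set has open neighbourhoods that make the last term arbitrarily small. Letting $s\uparrow T$ shows that the law of $Y_T$ does not charge it. ∎

### A self-tuning guide

If the diffusivity of the observed coordinates depends on unobserved ones, its terminal value is not determined by $v$. No covariance fixed in advance can then match it. We let the guide track it instead.

For a symmetric matrix $A$, let
$$\mathcal J(A)=\int_0^\infty e^{-x\Gamma}Ae^{-x\Gamma}dx,\qquad\text{that is,}\quad\mathcal J(A)_{ij}=\frac{A_{ij}}{\gamma_i+\gamma_j}.$$
Define
$$d\bar\alpha=(\hat\alpha-\bar\alpha)\,du,\qquad\bar\alpha_0=I,\qquad C=S\,\mathcal J(\bar\alpha)\,S.\tag{9}$$
Since $\bar\alpha_t\ge(\tau/T)I$, the matrix $C^{-1}$ is bounded on each $[0,t]$, $t<T$. Simulation needs one additional linear ODE and no derivatives of $\sigma$. The log-weight remains the time integral of (6).

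**Corollary 4.** Suppose that almost surely $\hat\alpha$ is bounded and
$$\int_0^\infty\big(|\hat\alpha-A|^2+|\hat\beta|^2\big)\,du<\infty$$
for some random symmetric matrix $A$ with $\mathcal J(A)$ positive definite. Then (9) satisfies (7), so Theorem 3 applies.

*Proof.* In the variable $u$, the difference $\bar\alpha-A$ equals $e^{-u}(I-A)$ plus the convolution of $\hat\alpha-A$ with $e^{-u}$. It therefore lies in $L^2(du)$ and tends to $0$. In particular $\hat C\to\mathcal J(A)$. Since $\Gamma\hat C+\hat C\Gamma=\bar\alpha$,
$$\hat U=(\hat\alpha-\bar\alpha)+\mathcal J(\hat\alpha-\bar\alpha)\in L^2(du).\qquad∎$$

In particular, an Itô process has a density at time $T$ if, almost surely, $\alpha$ is bounded, $\alpha_T$ is positive definite, $\int_0^T|\beta|^2dt<\infty$ and
$$\int_0^T\frac{|\alpha_t-\alpha_T|^2}{T-t}\,dt<\infty .$$
Compare the Hölder and logarithmic Hölder conditions of [13, 14]. Continuity alone is not enough [15].

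A *modulus* is a continuous concave increasing function $\omega$ with $\omega(0)=0$. It is *square-Dini* if $\int_0^1\omega(x)^2dx/x<\infty$. This allows $\omega(x)=|\log x|^{-\theta}$ near $0$ for every $\theta>\frac12$. We say that $f$ has modulus $\omega$ if, for every $n$,
$$|f(t,x)-f(T,y)|\le K_n\,\omega(\sqrt\tau+|x-y|)\qquad(|x|,|y|\le n,\ t\le T).$$

**Lemma 5.** Let $X$ solve an SDE on $[0,T]$ with locally bounded coefficients. Let $\hat\alpha_t=f(t,X_t)$, where $f$ has a square-Dini modulus. Put $A=f(T,X_T)$ and $\chi_t=1+|X_T-X_t|/\sqrt\tau$. Then almost surely
$$\int_0^\infty\big(|\hat\alpha-A|^2+|\bar\alpha-A|^2\big)\chi^2\,du<\infty .$$

*Proof.* Let $\|\cdot\|$ be the $L^4(P)$ norm on the event $\{\sup|X|\le n\}$. By stopping and Burkholder's inequality, $\sup_t\|\chi_t\|<\infty$. On this event, concavity gives $|\hat\alpha_t-A|\le K_n\omega(\sqrt\tau)\chi_t$. So $\|\hat\alpha-A\|\in L^2(du)$. The convolution formula above, with Minkowski's and Young's inequalities, gives $\|\bar\alpha-A\|\in L^2(du)$. Apply Cauchy–Schwarz and let $n\to\infty$. ∎

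**Example.** Let $dX^1=X^2dt$ and $dX^2=b(t,X)\,dt+\sigma(t,X)\,dB$, and observe the position $X^1_T$. Take $Y_t=X^1_t+\tau X^2_t$ and $\Gamma=\frac32I$. Then $\hat\alpha=a$ and $\hat\beta=\sqrt\tau\,b$. The guide (9) adds the drift
$$3\,a\,\bar\alpha^{-1}\,\frac{v-X^1-\tau X^2}{\tau^2}$$
to the velocity. Under the growth conditions above, it is valid whenever $a(T,\cdot)$ is positive definite and $a$ has a square-Dini modulus. The diffusivity may depend on the unobserved velocity, which is excluded in [1, Example 5.1].

## 5. The sharp threshold for the classical proposal

Let $dX=b\,dt+\sigma\,dB$ in $\mathbb R^d$, with $\sigma$ bounded, $b$ locally bounded, and $x'b\le K(1+|x|^2)$. Let $Y_t=LX_t$ and $\alpha(t,x)=La(t,x)L'$. Assume that $\alpha(T,x)$ is positive definite for every $x$, and take $\Gamma=\frac12I$.

Let $\tilde\alpha(v)$ be positive definite, continuous in $v$, and bounded with bounded inverse. The classical guide is
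$$\tilde G^v_t=\varphi_{\tau\tilde\alpha(v)}(v-LX_t).$$
Tildes mark the objects built from it.

**Theorem 6.**

(a) Suppose $\alpha$ has a square-Dini modulus. For almost every observed $v$, the restriction of $P^v$ to $\{\alpha(T,X_T)=\tilde\alpha(v)\}$ is absolutely continuous with respect to $\tilde Q^v$, and its restriction to the complement is singular to $\tilde Q^v$. The classical guide is valid if and only if $\alpha(T,X_T)=\tilde\alpha(LX_T)$ almost surely.

(b) Suppose the modulus $\omega$ is not square-Dini. Then there is a scalar uniformly elliptic example, with modulus $\omega$ and matched diffusivity, in which $P^v\perp\tilde Q^v$ for every $v$.

*Proof.* We use two standard facts.

First, let $Q$ and $\tilde Q$ be the laws of two Gaussian guides for the same $Y$ and $v$. Under $Q$, the density process $Z=\tilde D/D$ is the stochastic exponential of a continuous local martingale with total quadratic variation
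$$H=\int_0^T(\tilde r-r)'\alpha(\tilde r-r)\,dt .$$
So $Z$ converges, and its limit is positive exactly on $\{H<\infty\}$. The limit is the density of the absolutely continuous part of $\tilde Q$. Hence (see [16, Chapter IV])
$$Q|_{\{H<\infty\}}\ll\tilde Q,\qquad Q|_{\{H=\infty\}}\perp\tilde Q.\tag{10}$$

The second fact is a form of Jeulin's lemma. Let $w\ge0$ be deterministic and locally integrable with $\int w\,du=\infty$. Let $\xi\ge0$ be a process and $E$ an event such that
$$\lim_{\delta\downarrow0}\ \limsup_{t\uparrow T}\ \operatorname{Prob}(E,\ \xi_t\le\delta)=0.\tag{11}$$
Then $\int w\xi\,du=\infty$ almost surely on $E$. Otherwise some $E_k=E\cap\{\int w\xi\,du\le k\}$ has positive probability. By (11), the mean of $\xi_t\mathbf 1_{E_k}$ is bounded below near $T$, and integrating against $w\,du$ gives a contradiction.

(a) Compare the classical guide with the self-tuning guide $G$, which is valid by Corollary 4 and Lemma 5. Thus $P^v\ll Q^v$ for almost every observed $v$. Under $\Pi$ we have $v=Y_T$, so
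$$H=\int\big|\alpha_t^{1/2}\big(\tilde\alpha(Y_T)^{-1}-\bar\alpha_t^{-1}\big)z_t\big|^2du,\qquad|z_t|\le K\chi_t .$$
Both $\alpha_t$ and $\bar\alpha_t$ tend to $A=\alpha(T,X_T)$. On $\{A=\tilde\alpha(Y_T)\}$, Lemma 5 gives $H<\infty$.

For the complement, write $H=\int|\Lambda_t\zeta_t|^2du$, where
$$\zeta_t=\bar\alpha_t^{-1/2}z_t,\qquad\Lambda_t=\alpha_t^{1/2}\big(\tilde\alpha(Y_T)^{-1}-\bar\alpha_t^{-1}\big)\bar\alpha_t^{1/2}.$$
The matrices $\Lambda_t$ converge to a limit $\Lambda$, which is nonzero exactly when $A\ne\tilde\alpha(Y_T)$. Replacing $Y_T$ by $Y_t$ gives adapted matrices with the same limit.

Under $\nu_t$, the vector $\zeta_t$ is standard normal and independent of $\mathcal F_t$. By Theorem 1(c), $(\Lambda,\Lambda_t\zeta_t)$ therefore converges in law under $\Pi$ to $(\Lambda,\Lambda\zeta)$, with $\zeta$ an independent standard normal vector. So (11) holds for $\xi_t=|\Lambda_t\zeta_t|^2$ and each event $E=\{|\Lambda|\ge1/j\}$. Hence $H=\infty$ on $\{\Lambda\ne0\}$.

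Now (10) gives the asserted decomposition. It also shows that matching is necessary for validity.

Conversely, assume matching. By dominated convergence,
$$\mathbb E\int|\tilde G^v_t-G^v_t|\,dv=\mathbb E\int\big|\varphi_{\tilde\alpha(Y_t+\sqrt\tau z)}(z)-\varphi_{\bar\alpha_t}(z)\big|\,dz\longrightarrow0 .$$
So $\tilde G$ is consistent. By Theorem 1(c), $\tilde\nu_t$ is asymptotically close to $\Pi$ in total variation on $\mathcal G_t$, and $\tilde G_t/G_t\to1$ in $\Pi$-probability. Consequently
$$\tilde W_t=\frac{W_t}{Z_t}\cdot\frac{\tilde G_t}{G_t}$$
converges in $\Pi$-probability to a limit in $(0,\infty)$. Thus $\log(\tilde W_t/\tilde W_s)\to0$ in probability under $\Pi$, and hence also under $\tilde\nu_t$. This is $(\star)$.

(b) Take $L=1$, $b=0$, $a(t)=1+\omega(\sqrt\tau)$ and $\tilde\alpha=1$. The Gaussian bridge $P^v$ is itself the guided law for $C_t=\int_t^Ta(s)\,ds$. By concavity, $C_t/\tau-1\ge\frac23\omega(\sqrt\tau)$. Comparing this guide with the classical one gives
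$$H\ge K^{-1}\int\omega(\sqrt\tau)^2z_t^2\,du .$$
Under $P^v$, $z_t$ converges in law to $N(0,1)$. By (11), $H=\infty$ almost surely, and (10) gives singularity. ∎

## 6. A prescribed observation

Return to the setting of Section 4. Fix $v$, drop it from the notation, and assume that $D$ is a martingale.

**Theorem 7.** Suppose that, $P$-a.s. on some interval $[t_0,T)$,
$$|\hat C|+|\hat C^{-1}|+|\hat\alpha|+|\hat U|\le K,\qquad|\hat U_t|\le\epsilon(\tau)(1+|z_t|)^k,\qquad|\hat\beta_t|\le\tau^\delta\xi_t .$$
Here $k\ge0$, $\delta>0$, $\int_0^T\epsilon(\tau)\,d\tau/\tau<\infty$, and $\sup_t\mathbb E\xi_t^j<\infty$ for every $j$. Then:

(a) $W_t$ converges in $L^1(Q)$ to the weight $W$ in (4).

(b) $WQ$ is the zero-noise limit of the unnormalised conditional laws. That is, for every $s<T$,
$$\mathbb E\big[F\,\varphi_{\rho^{2\Gamma}}(v-Y_T)\big]\longrightarrow\int FW\,dQ\qquad(\rho\downarrow0),$$
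uniformly over $\mathcal F_s$-measurable $F$ with $|F|\le1$. In particular, (1) holds if $h(0,x_0)>0$ and, for each $s<T$, the law of $Y_T$ given $\mathcal F_s$ has a density that is continuous at $v$ with value $h(s,X_s)$.

(c) If $\xi$ is bounded, then $W>0$ $Q$-a.s. on $\{\hat U_t\to0\}$.

*Proof.* For $\rho\in[0,1]$ put $\theta=\tau+\rho$, $y=\theta^{-\Gamma}(v-Y_t)$, and
$$G^\rho_t=\varphi_{C_t+\rho^{2\Gamma}}(v-Y_t),\qquad\psi_t=\theta^{-\operatorname{tr}\Gamma}(1+|y|^2)^{-n},\qquad n=\operatorname{tr}\Gamma+2 .$$
We bound the means of $G^\rho$ and $\psi$ together. All constants are independent of $\rho$.

*Step 1: the drift of $G^\rho$.* This drift is $G^\rho c^\rho$, where $c^\rho$ is (6) with $C+\rho^{2\Gamma}$ in place of $C$ and the same $U$. The matrix $\theta^{-\Gamma}(C+\rho^{2\Gamma})\theta^{-\Gamma}$ and its inverse are bounded. Since $\gamma_i\ge\frac12$, with $\bar\gamma=\max\gamma_i$ we have
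$$|\theta^{-\Gamma}U\theta^{-\Gamma}|\le\frac{|\hat U|}\theta,\quad|\theta^{-\Gamma}\alpha\theta^{-\Gamma}|\le\frac K\theta,\quad|\theta^{-\Gamma}\beta|\le\tau^{\delta-1}\xi,\quad|z|\le\Big(\frac\theta\tau\Big)^{\bar\gamma}|y| .$$
Also $G^\rho(1+|y|)^{k+2}\le K\psi$. By the moment assumption,
$$\mathbb E[\xi\psi]\le\tau^{-\delta/2}\mathbb E\psi+\tau^{-\operatorname{tr}\Gamma}\,\mathbb E[\xi;\xi>\tau^{-\delta/2}]\le K\tau^{-\delta/2}(1+\mathbb E\psi).$$
Combining these bounds,
$$\mathbb E|G^\rho_tc^\rho_t|\le Ke_\rho(\tau)(1+\mathbb E\psi_t),\qquad e_\rho(\tau)=\frac{1\wedge\big(\epsilon(\tau)(\theta/\tau)^{k\bar\gamma}\big)}{\theta}+\tau^{\delta/2-1}.\tag{12}$$
For $\eta\in(0,1]$, splitting the integral at $\tau=\eta\rho$ gives
$$\int_0^xe_\rho\,d\tau\le\eta+(2/\eta)^{k\bar\gamma}\int_0^x\epsilon(\tau)\frac{d\tau}\tau+\frac2\delta x^{\delta/2}.$$
So $I(x):=\sup_\rho\int_0^xe_\rho\,d\tau$ is finite and tends to $0$ as $x\downarrow0$.

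*Step 2: the drift of $\psi$.* By Itô's formula this drift is at most
$$\frac\psi\theta\Big(\operatorname{tr}\Gamma-\frac{2n\,y'\Gamma y}{1+|y|^2}+\frac K{1+|y|^2}\Big)+K\tau^{\delta-1}\xi\psi .$$
The bracket is at most $-2+K/(1+|y|^2)$. Also $\psi\le KG^\rho$ when $y$ lies in a fixed ball. So, for some constant $K_1$, the drift is at most
$$\frac{K_1G^\rho-\psi}{\theta}+K\tau^{\delta-1}\xi\psi .$$

*Step 3: closing the estimate.* Let $f_1=K_1\mathbb EG^\rho_t$ and $f_2=\mathbb E\psi_t$. On compact subintervals of $[t_0,T)$ both processes are bounded and have integrable drifts. Hence $f_1$ and $f_2$ are locally absolutely continuous, with
$$\dot f_1\le Ke_\rho(1+f_2),\qquad\dot f_2\le\frac{f_1-f_2}\theta+Ke_\rho(1+f_2).$$
It follows that $f=1+\max(f_1,f_2)$ satisfies $\dot f\le Ke_\rho f$ almost everywhere. By Gronwall's lemma, $f$ is bounded uniformly in $t$ and $\rho$. Now (12) yields
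$$\mathbb E\int_t^T|G^\rho_sc^\rho_s|\,ds\le K\,I(T-t)\qquad(t\ge t_0).\tag{13}$$

*Proof of (a).* Take $\rho=0$. By (2) and (13), $(W_t)_{t\ge t_0}$ has $Q$-integrable total variation, so it converges in $L^1(Q)$ to some $W$. The guide is then consistent with the target $WQ$, and Theorem 2(a) gives (4).

*Proof of (b).* For $\rho>0$, $G^\rho_t$ converges boundedly to $G^\rho_T=\varphi_{\rho^{2\Gamma}}(v-Y_T)$. For $t\ge s\vee t_0$, (2) and (13) give
$$\Big|\mathbb E[FG^\rho_T]-\int FW\,dQ\Big|\le KI(T-t)+\mathbb E|G^\rho_t-G_t|+\|W_t-W\|_{L^1(Q)} .$$
Let $\rho\downarrow0$ and then $t\uparrow T$.

The uniformity in $F$ shows that $\mathbb E[G^\rho_T\mid\mathcal F_s]$ converges in $L^1(P)$. The kernels $\varphi_{\rho^{2\Gamma}}$ form an approximate identity and tend to $0$ uniformly outside any neighbourhood of $0$. So, under the continuity assumption, the limit is $h(s,X_s)$. Thus $WQ=h(s,X_s)P$ on every $\mathcal F_s$, which is (1).

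*Proof of (c).* Under $Q$ we have $dY=(\beta+\alpha r)\,dt+dM^Q$, with $M^Q$ a local martingale. The vector $w=Sr=\hat C^{-1}z$ satisfies
$$dw=-\big(\Gamma w+\hat C^{-1}\hat Uw+\hat C^{-1}\hat\beta\big)\,du-\hat C^{-1}S^{-1}dM^Q .$$
Fix $s\ge t_0$, and let $\varsigma\le T$ be the first time after $s$ at which $|\hat C^{-1}\hat U|>\frac14$. Let $\Phi=(1+|w|^2)^{1+k/2}$. Before $\varsigma$, the $du$-drift of $\Phi$ is at most $K-\Phi/4$. Hence
$$\mathbb E_Q[\Phi_t;\,t<\varsigma\mid\mathcal F_s]\le\Phi_s+4K .$$
By (6), $|c|\,dt\le K(\epsilon(\tau)+\tau^\delta)\Phi\,du$. So $\int_s^\varsigma|c|\,dt<\infty$ $Q$-a.s. On $\{\hat U_t\to0\}$ we have $\varsigma=T$ for some rational $s$, and (4) gives $W>0$. ∎

**Comparison with [1, 4].** Consider Assumption 5.2 of [1], read as holding for all states, with a power scaling $\Delta(t)=\tau^{I/2-\Gamma}$ as in the examples there. It implies the hypotheses of Theorem 7 with $k=1$, $\delta=\frac12$, $\xi$ constant and $\epsilon$ a positive power. The same is true of Assumption 2.7 of [4].

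For these scalings, the likelihood formulas of [1, Theorem 5.6] and [4, Theorem 2.14] therefore hold without their heat kernel bounds, with $h$ identified as in (b). By (c), the two laws are equivalent as soon as the guided process reaches its target, in the sense that $\Delta(t)(v-Y_t)\to0$ almost surely.

**Comparison with [8].** Let $X$ be the mild solution of $dX=(\mathsf AX+F(t,X))\,dt+\mathsf Q^{1/2}dB$, and observe $LX_T$. The guide of [8] is the Gaussian guide for $Y_t=Le^{\tau\mathsf A}X_t$, with $\beta=Le^{\tau\mathsf A}F$ and $U=0$. Their covariance assumption bounds $\hat C$ and $\hat C^{-1}$ for $\Gamma=\frac12I$.

Theorems 3 and 7(c) then give their equivalence theorem, for almost every observation as in [8], without the assumption that $h/g\to1$ uniformly. Boundedness of $F$ is not needed for validity. Provided the guided laws exist, it is enough that $\int_0^T|F(t,X_t)|^2dt<\infty$ almost surely.
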